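\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cldd}{\overline{\mathbb{D}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[The Distance from a Self-Adjoint Matrix to the Nilpotents]{The Distance from a Self-Adjoint Matrix and Its Amplifications to the Nilpotent Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

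\begin{document}

\begin{abstract}
Extending the formulas of MacDonald, Cramer, and Izumi and Mori for projections, we relate the distance from an arbitrary self-adjoint matrix $A$ to the nilpotents to a scalar extremal problem. Let $\beta$ be the infimum of $\|\varphi-h\|_\infty$, where $\varphi$ is a function on the circle distributed as the eigenvalues of $A$, and $h\in H^\infty$ vanishes at $0$. We prove that the distance from $A$ to the nilpotents is at least $\beta$, and that the distance from $A\otimes I_k$ tends to $\beta$. The same expression is the exact distance for every self-adjoint element of the hyperfinite, or any Connes embeddable, $\mathrm{II}_1$ factor. For normal matrices with two eigenvalues we find the exact distance in every dimension. The main tool is a sharp determinant inequality for perturbations of normal matrices with spectrum on a line or a circle.
\end{abstract}

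\maketitle

\section{Introduction}

Write $\mc{N}(\cc^n)$ for the set of nilpotent elements of $\mm_n(\cc)$, and for $A\in\mm_n(\cc)$ put
$$\nu(A)=\inf\{\|A-N\|:N\in\mc{N}(\cc^n)\},$$
where the norm is the operator norm. If $A$ belongs to a $\mathrm{II}_1$ factor $\mc{M}$, we define $\nu_{\mc M}(A)$ in the same way using the nilpotents of $\mc M$. Much of the work on these quantities concerns $\nu_{r,n}$, the value of $\nu$ at a projection of rank $r$ in $\mm_n(\cc)$.

This problem goes back to Hedlund~\cite{Hedlund} in 1972, and its infinite-dimensional version was solved by Herrero~\cite{Herrero}. In 1995, MacDonald~\cite{MacDonald} found that $\nu_{1,n}=\frac12\sec\frac{\pi}{n+2}$, and conjectured that no non-zero projection lies closer to $\mc N(\cc^n)$. Cramer~\cite{Cramer} computed $\nu_{n-1,n}$ in 2019 and proposed a formula for all ranks. MacDonald's conjecture was then proved by Mori~\cite{Mori}, whose lower bound also applies to every matrix $M_0\oplus 0$ with $M_0^*M_0\geq I$. Cramer's conjecture was settled in 2024.

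\begin{thm}[Izumi and Mori, \cite{IM}]\label{IM}
For $1\leq r\leq n$,
$$\nu_{r,n}=\frac12\sec\left(\frac{\pi}{\frac nr+2}\right).$$
The same formula holds for a non-zero projection in a $\mathrm{II}_1$ factor, with its trace in place of $r/n$.
\end{thm}

Less is known about general self-adjoint matrices. Hadwin's theorem~\cite{Hadwin}, combined with~\cite{ACN}, shows that the least value of $\nu$ on the self-adjoint $n\times n$ matrices of norm one is asymptotic to $\pi/(2\log n)$, but it does not describe how $\nu(A)$ depends on the eigenvalues of $A$. The proof of Theorem~\ref{IM} uses a trigonometric substitution that is specific to projections. Our purpose is to find the formula that replaces it when the spectrum is arbitrary.

Some notation is needed to state it. Let $\dd(a,\gamma)$ be the open disc of centre $a$ and radius $\gamma$, let $\dd=\dd(0,1)$, and let $m$ be normalized Lebesgue measure on the unit circle $\TT$. For compact $S\subset\cc$, put $S_\gamma=\bigcup_{a\in S}\cldd(a,\gamma)$. Let $H_0^\infty$ consist of the bounded holomorphic functions on $\dd$ that vanish at $0$. If $\mu$ is a probability measure with compact support $S$, we define $\beta(\mu)$ to be the infimum of all $\gamma>0$ for which there are $\varphi\in L^\infty(\TT)$ and $h\in H_0^\infty$ with
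\begin{equation}\label{beta}
\varphi_*m=\mu,\qquad \|\varphi-h\|_\infty\leq\gamma,\qquad\text{and}\qquad h(\dd)\subset S_\gamma .
\end{equation}
When $S\subset\rr$, every vertical section of $S_\gamma$ is an interval or is empty, so $S_\gamma$ is polynomially convex. The last condition then follows from the first two by the maximum principle, and
$$\beta(\mu)=\inf\left\{\|\varphi-h\|_\infty:\varphi_*m=\mu,\ h\in H_0^\infty\right\}.$$

Let $\mu_A$ denote the spectral distribution of a normal operator $A$ with respect to the normalized trace. Our main result, Theorem~\ref{main}, states that
$$\nu(A)\ \geq\ \lim_{k\to\infty}\nu(A\otimes I_k)\ =\ \beta(\mu_A)$$
for every self-adjoint matrix $A$, and more generally for every normal matrix whose spectrum lies on a line or a circle. Theorem~\ref{factor} gives the equality $\nu_{\mc M}(A)=\beta(\mu_A)$ for every self-adjoint element of a Connes embeddable $\mathrm{II}_1$ factor.

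The argument has three parts. In \S2 we compute $\nu(A)$ in every dimension for normal matrices with two eigenvalues; this contains the matrix case of Theorem~\ref{IM}. In \S3, which is the core of the paper, we bound $|\det f(T)|$ for $T$ in a ball about $A$, by showing that the maximum is attained at a direct sum of blocks of size at most two. In \S4 a duality argument converts this bound into the distance formula. Subharmonic functions, analytic discs and nilpotent Toeplitz matrices have also been used recently by Long~\cite{Long}, to study sharp noncommutative Hilbert and Riesz inequalities.

Two applications are given in \S5. We find the optimal dimension-free lower bound for $\nu(A)$ when a given proportion of the eigenvalues of $A$ are at least $1$, and we show that amplification can strictly decrease $\nu$ once there are three eigenvalues. The questions that remain are collected in \S6.

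\section{Matrices with Two Eigenvalues}

We will repeatedly use the fact that if $A$ is normal, then every eigenvalue of a matrix $T$ lies within $\|T-A\|$ of $\sigma(A)$. Eigenvalues are always listed with algebraic multiplicity.

Let $P\in\mm_n(\cc)$ be a projection of rank $r\geq1$. Given $\theta\in(0,\pi/2)$, set
$$\gamma=\tfrac12\sec\theta,\qquad \zeta=\gamma e^{i\theta},\qquad \psi(z)=\frac{\zeta-z}{\bar\zeta-z},\qquad \omega_\theta(z)=\arg\psi(z)\in[0,2\pi).$$
The circles of radius $\gamma$ about $0$ and $1$ meet at $\zeta$ and $\bar\zeta$. Since $\psi(\infty)=1$, $\psi(0)=e^{2i\theta}$ and $\psi(1)=e^{-2i\theta}$, we have
$$\dd(0,\gamma)=\{\theta<\omega_\theta<\pi+\theta\}\qquad\text{and}\qquad\dd(1,\gamma)=\{\pi-\theta<\omega_\theta<2\pi-\theta\}.$$
Put $\Theta=\theta(I-P)+(\pi-\theta)P$ and $W=e^{i\Theta}$, so that $\zeta I-P=\gamma W$ and $\im W=(\sin\theta)I$. Suppose that $T=P+K$ and that $C=\bar\zeta I-T=\gamma W^*-K$ is invertible. Then
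$$C^*W^*\psi(T)C=(\gamma W-K^*)W^*(\gamma W-K)=\gamma^2W-\gamma(K+K^*)+K^*W^*K,$$
and hence
\begin{equation}\label{cayley}
C^*\,\im\big(W^*\psi(T)\big)\,C=(\sin\theta)(\gamma^2I-K^*K).
\end{equation}

If $\im G$ is positive definite, the eigenvalues of $G$ have arguments in $(0,\pi)$, and we denote their sum by $\Sigma(G)$. The next lemma is a counterpart, for arbitrary spectra, of the counting of angles in~\cite{IM}.

\begin{lem}\label{angles}
If $\|T-P\|<\gamma$, then the eigenvalues $\lambda_1,\ldots,\lambda_n$ of $T$ satisfy
$$\sum_{k=1}^n\omega_\theta(\lambda_k)>n\theta+r(\pi-2\theta).$$
\end{lem}

\begin{proof}
The eigenvalues lie in $\dd(0,\gamma)\cup\dd(1,\gamma)$, where $\omega_\theta$ is continuous, and $\im(W^*\psi(T))$ is positive definite by (\ref{cayley}). The function
$$T\mapsto\sum_k\omega_\theta(\lambda_k)-\tr\Theta-\Sigma(W^*\psi(T))$$
is therefore continuous on the open ball. Taking determinants shows that its values lie in $2\pi\mathbb Z$. It vanishes at $T=P$, so it vanishes identically. The result follows because $\Sigma>0$.
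\end{proof}

For the reverse estimate we need a fact related to the work of Horn and Steinberg~\cite{HS}.

\begin{lem}\label{congruence}
If $G\in\mm_n(\cc)$ has positive definite imaginary part, then there is an invertible $V$ such that $\sigma(V^*GV)=\{e^{i\Sigma(G)/n}\}$.
\end{lem}

\begin{proof}
The function $V\mapsto\Sigma(V^*GV)$ is continuous on the connected group $\mathrm{GL}_n(\cc)$ and is constant modulo $2\pi$. Thus it is constant. The numerical range of $G$ is a convex subset of the open upper half-plane containing $\sigma(G)$, so some vector $x$ satisfies $\langle Gx,x\rangle=e^{i\Sigma(G)/n}$. Let the columns of $V$ be $x$ followed by a basis of $\{Gx\}^\perp$. Then
$$V^*GV=\begin{bmatrix}e^{i\Sigma(G)/n}&*\\0&G'\end{bmatrix},$$
where $\im G'$ is positive definite and $\Sigma(G')=\frac{n-1}n\Sigma(G)$. Induction on $n$ completes the proof.
\end{proof}

\begin{thm}\label{two}
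Let $P\in\mm_n(\cc)$ be a projection of rank $r\geq1$, and let $\re\lambda<1/2$. Then $\nu(P-\lambda I)=\frac12\sec\theta$, where $\theta$ is the unique solution in $(0,\pi/2)$ of
\begin{equation}\label{theta}
\arg\left(\frac{1-2\lambda+i\tan\theta}{1-2\lambda-i\tan\theta}\right)=\theta+\frac rn(\pi-2\theta).
\end{equation}
\end{thm}

\begin{proof}
The left side of (\ref{theta}) is $\omega_\theta(\lambda)\in(0,\pi)$. It tends to $0$ as $\theta\to0$ and to $\pi$ as $\theta\to\pi/2$, so a solution exists. We prove the distance formula for any solution $\theta$, which also gives uniqueness.

By Lemma~\ref{angles}, no $T$ with $\sigma(T)=\{\lambda\}$ satisfies $\|T-P\|<\gamma$. On the other hand, $\Sigma(W)=n\omega_\theta(\lambda)$, so Lemma~\ref{congruence} gives an invertible $V$ for which $G=|\psi(\lambda)|WVV^*$ has spectrum $\{\psi(\lambda)\}$. The matrix $T=\psi^{-1}(G)$ has spectrum $\{\lambda\}$, and $W^*\psi(T)$ is self-adjoint. Hence $\|T-P\|=\gamma$ by (\ref{cayley}).
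\end{proof}

For $\lambda=0$ the left side of (\ref{theta}) is $2\theta$, and we recover $\theta=r\pi/(n+2r)$. A normal matrix with two eigenvalues $a$ and $b$ is a scalar multiple of one in Theorem~\ref{two} unless $|a|=|b|$. In that case it is a multiple of a unitary, and its distance to the nilpotents is $|a|$.

We close the section with the $2\times2$ case of our determinant inequality. Write
$$M_\gamma f(a)=\max\{|f(z)|:|z-a|\leq\gamma\}.$$

\begin{lem}\label{twobytwo}
Let $A=\diag(a_1,a_2)$ with $a_1\neq a_2$, let $\gamma>0$, and let $f$ be holomorphic near $\sigma(A)_\gamma$. If $\|T-A\|\leq\gamma$, then $|\det f(T)|\leq M_\gamma f(a_1)\,M_\gamma f(a_2)$.
\end{lem}

\begin{proof}
After relabelling and an affine change of variable, $A=\diag(0,1)$ and $c_0\geq c_1$, where $c_j=M_\gamma f(j)$. By continuity we may assume that $\|T-A\|<\gamma$. If $\gamma\leq1/2$, the two open discs are disjoint. Each then contains one eigenvalue of $T$, by continuity of the spectrum, and we are done.

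Otherwise write $\gamma=\frac12\sec\theta$. We may assume that $c_1>0$, since otherwise $f$ vanishes on both discs. On $\dd(0,\gamma)\cup\dd(1,\gamma)$ we have
$$|f(z)|\leq c_1\left(\frac{c_0}{c_1}\right)^{x(z)},\qquad\text{where}\quad x(z)=\frac{\max\{\pi-\theta-\omega_\theta(z),0\}}{\pi-2\theta}\in[0,1].$$
This is clear where $x(z)=0$. Elsewhere it is the three-lines theorem for $f\circ\psi^{-1}\circ\exp$ on the strip $\theta\leq\im w\leq\pi-\theta$. Lemma~\ref{angles} gives $\omega_\theta(\lambda_1)+\omega_\theta(\lambda_2)>\pi$, so $x(\lambda_1)+x(\lambda_2)\leq1$. Therefore $|f(\lambda_1)f(\lambda_2)|\leq c_0c_1$.
\end{proof}

\section{A Determinant Inequality}

Our next task is to extend Lemma~\ref{twobytwo} to all dimensions. Until Theorem~\ref{det}, we assume that
$$A=\diag(a_1,\ldots,a_n)\ \text{is unitary with distinct eigenvalues},\qquad \gamma>0,\qquad t=\gamma^{-2}\neq1.$$
Let $f$ be holomorphic near $\sigma(A)_\gamma$, let $|c|=1$, and put $F(T)=c\det f(T)$. This function is holomorphic and invariant under similarity on a neighbourhood of the ball $\mc B=\{T:\|T-A\|\leq\gamma\}$.

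Every element of $\mc B$ has the form $A+\gamma U\diag(w_1,\ldots,w_n)V$ with $U,V$ unitary and $|w_j|\leq1$. By the maximum principle in the variables $w_j$, the maximum of $\re F$ over $\mc B$ is attained at a point
$$T=A+K\qquad\text{with}\qquad K^*K=KK^*=\gamma^2I.$$
Fix such a point, and let $Z$ be the matrix for which the derivative of $F$ at $T$ is $E\mapsto\tr(ZE)$. Similarity invariance gives $\tr(Z[T,B])=0$ for all $B$, so $ZT=TZ$. Differentiating along the curves $A+Ke^{isH}$ with $H=H^*$ shows that $ZK$ is self-adjoint. So is $KZ=tK(ZK)K^*$. Define
$$Y=TZ=ZT,\qquad D=\im Y,\qquad L=A+tK,\qquad X=\re(ZL),\qquad X'=\re(LZ).$$

\begin{lem}\label{first}
With this notation, the following hold.
\begin{itemize}
\item[(i)] The matrix $D$ is diagonal, say $D=\diag(d_1,\ldots,d_n)$, and it is the imaginary part of each of $ZA$, $AZ$, $ZL$ and $LZ$. Moreover, $X'-X=(1-t)[A,Z]$.
\item[(ii)] For each $j$, we have $X_{jj}=X'_{jj}$ and $(X^2)_{jj}=(X'^2)_{jj}$.
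\item[(iii)] For $k\neq j$, we have $(X'^2)_{kj}+s_{kj}X'_{kj}=0$, where
$$s_{kj}=-i(d_k-d_j)\frac{a_k+a_j}{a_k-a_j}\in\rr.$$
\end{itemize}
\end{lem}

\begin{proof}
Since $ZK$ and $KZ$ are self-adjoint, the four matrices in (i) have imaginary part $D$. From $AZ=A(ZA)A^*$ we get $D=ADA^*$, so $D$ is diagonal. Also $X'-X=[L,Z]=(1-t)[A,Z]$, because $[K,Z]=-[A,Z]$. This proves (i) and the first equation in (ii).

Direct expansion gives
$$L^*L=tT^*T,\qquad LL^*=tTT^*,\qquad A^*L=tT^*K.$$
Hence $(LZ)^*(LZ)=tY^*Y$ and $(ZL)(ZL)^*=tYY^*$. If $G$ is self-adjoint, then both products of $G+iD$ with its adjoint have $j$th diagonal entry $(G^2)_{jj}+d_j^2$. Applying this to $LZ$, $Y$ and $ZL$ yields
$$(X'^2)_{jj}+d_j^2=t(Y^*Y)_{jj}=t(YY^*)_{jj}=(X^2)_{jj}+d_j^2,$$
which completes (ii).

For (iii), let $\Xi=LZ=X'+iD$. Then $A^*\Xi=tT^*KZ=tT^*Z^*K^*=tY^*K^*$, and so
$$A^*\Xi\Xi^*A=tY^*Y=\Xi^*\Xi.$$
The $(k,j)$ entry of the equation $A\Xi^*\Xi=\Xi\Xi^*A$ reads
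$$a_k\big((X'^2)_{kj}-i(d_k-d_j)X'_{kj}\big)=a_j\big((X'^2)_{kj}+i(d_k-d_j)X'_{kj}\big),$$
which is the stated identity. The number $s_{kj}$ is real because $|a_k|=|a_j|$.
\end{proof}

We now turn to the second-order condition at $T$. Let $\mc E$ be the space of matrices with zero diagonal, with inner product $\langle E,E'\rangle=\tr(EE'^*)$. The formula
$$(\mc LE)_{kl}=(X'E+EX)_{kl}+s_{kl}E_{kl},\qquad k\neq l,$$
defines a self-adjoint operator $\mc L$ on $\mc E$. In the next proof we complexify the second variation, a device familiar from the theory of minimal surfaces~\cite{MM}. Here it allows us to eliminate the second derivative of $F$.

\begin{lem}\label{second}
The operator $\mc L$ is positive semidefinite.
\end{lem}

\begin{proof}
For pairs $v=(B,H)$ of matrices near $0$, put $\Gamma(v)=e^{-iB}Ae^{iB}+Ke^{iH}$. Let $\Phi$ be the second derivative of $F\circ\Gamma$ at $0$, a symmetric complex-bilinear form. When $B$ and $H$ are self-adjoint, $\Gamma(v)$ is unitarily equivalent to an element of $\mc B$. Thus $\re\Phi(v,v)\leq0$ for self-adjoint pairs. Writing an arbitrary pair as $v=v_1+iv_2$ with $v_1,v_2$ self-adjoint, we obtain
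$$\re\Phi(v,v^*)=\re\Phi(v_1,v_1)+\re\Phi(v_2,v_2)\leq0.$$

Given $E\in\mc E$, choose $B$ with $[A,B]=E$, and let $H=-tK^*E$. Then $\Gamma'(0)v=i([A,B]+KH)=0$, so the chain rule leaves only one term:
$$\Phi(v,v^*)=\tr\big(Z\,\Gamma''(0)(v,v^*)\big)=-\tfrac12\tr\Big(Z\big([[A,B],B^*]+[[A,B^*],B]+K(HH^*+H^*H)\big)\Big).$$
Using $[A,B^*]=AE^*A$, we compute
\begin{align*}
\tr\big(Z[[A,B],B^*]\big)&=\langle E,[Z^*,B]\rangle,\\
\tr\big(Z[[A,B^*],B]\big)&=-\langle A[Z,B]A,E\rangle,\\
\tr\big(ZK(HH^*+H^*H)\big)&=t\langle KZE+EZK,E\rangle.
\end{align*}
Write $ZA=G+iD$ and $AZ=G'+iD$ with $G,G'$ self-adjoint. Then $Z^*=(G'-iD)A=A(G-iD)$, and
\begin{align*}
[Z^*,B]-A[Z,B]A&=(G'-iD)AB-BA(G-iD)-(G'+iD)BA+AB(G+iD)\\
&=G'E+EG-i[D,AB+BA].
\end{align*}
For $k\neq l$, the $(k,l)$ entry of $-i[D,AB+BA]$ is $s_{kl}E_{kl}$. Since $X=G+tZK$ and $X'=G'+tKZ$, we conclude that $\langle\mc LE,E\rangle=-2\re\Phi(v,v^*)\geq0$.
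\end{proof}

Lemma~\ref{first} supplies vectors on which the quadratic form of $\mc L$ vanishes. Positivity forces them into the kernel, and this restricts the shape of $Z$.

\begin{prop}\label{blocks}
There is a partition of $\{1,\ldots,n\}$ into sets of size at most two such that $\re F$ attains its maximum over $\mc B$ at a matrix that is block diagonal for this partition.
\end{prop}

\begin{proof}
Let $e_1,\ldots,e_n$ be the standard basis. Fix $j$, put $x=X_{jj}=X'_{jj}$, and let $E=(X'-xI)e_je_j^*\in\mc E$. For $k\neq j$, Lemma~\ref{first}~(iii) gives
$$(\mc LE)_{kj}=\big((X'+xI)(X'-xI)\big)_{kj}+s_{kj}X'_{kj}=0.$$
As $E$ is supported in column $j$, we have $\langle\mc LE,E\rangle=0$. Hence $\mc LE=0$ by Lemma~\ref{second}. The other columns of $\mc LE$ now show that
\begin{equation}\label{product}
X'_{kj}X_{jl}=0\qquad\text{whenever $j,k,l$ are distinct.}
\end{equation}
By Lemma~\ref{first}~(ii), $\sum_{k\neq j}|X'_{kj}|^2=\sum_{l\neq j}|X_{jl}|^2$. The sets $\{k\neq j:X'_{kj}\neq0\}$ and $\{l\neq j:X_{jl}\neq0\}$ are therefore both empty or both non-empty. In the latter case (\ref{product}) forces them to be the same singleton. It follows that the self-adjoint matrices $X$ and $X'$ are block diagonal for a common partition into sets of size at most two. Since $t\neq1$ and the $a_j$ are distinct, Lemma~\ref{first}~(i) shows that $Z$ is block diagonal. So is $R=ZK=\gamma^2(X-\re(ZA))$.

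Let $Q$ be the projection onto $\ker R$. The function $g(w)=F(A+K(I-Q+wQ))$ is holomorphic near $\cldd$, and $\re g$ attains its maximum over $\cldd$ at $w=1$. But $g'(1)=\tr(RQ)=0$, so $g$ is constant by Hopf's boundary lemma. Thus $A+K(I-Q)$ also maximizes $\re F$. Finally, $KR=KR^*=\gamma^2Z^*$. If $R^+$ denotes the Moore--Penrose inverse of $R$, then $K(I-Q)=KRR^+=\gamma^2Z^*R^+$, which is block diagonal.
\end{proof}

We can now remove the standing assumptions.

\begin{thm}\label{det}
Let $A\in\mm_n(\cc)$ be a normal matrix whose eigenvalues $a_1,\ldots,a_n$ lie on a line or a circle. Let $\gamma>0$, and let $f$ be holomorphic near $\sigma(A)_\gamma$. Then
$$\max_{\|T-A\|\leq\gamma}|\det f(T)|=\prod_{j=1}^n\ \max_{|z-a_j|\leq\gamma}|f(z)|.$$
\end{thm}

\begin{proof}
We may take $A$ to be diagonal, and then a diagonal $T$ attains the right side. It remains to show that $|\det f(A+\gamma C)|\leq\prod_jM_\gamma f(a_j)$ for each contraction $C$. Both sides are defined and continuous under small changes of $a_1,\ldots,a_n$ and $\gamma$. We may therefore assume that the $a_j$ are distinct and lie on a circle whose radius is not $\gamma$. After an affine change of variable, this circle is $\TT$ and $\gamma\neq1$.

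Choose $c$ so that the maximum of $\re F$ over $\mc B$ equals that of $|F|$. By Proposition~\ref{blocks}, it is attained at a direct sum of blocks of size at most two. The inequality is trivial for blocks of size one and is Lemma~\ref{twobytwo} for blocks of size two. Multiplying over the blocks gives the result.
\end{proof}

\section{Computing the Distance}

Let $\mu=\sum_{j=1}^\ell p_j\delta_{a_j}$ be a probability measure on $\cc$ with finite support $S=\{a_1,\ldots,a_\ell\}$. We call $\gamma>0$ \emph{admissible} for $\mu$ if $0\in S_\gamma$ and
\begin{equation}\label{admissible}
|f(0)|\leq\prod_{j=1}^\ell M_\gamma f(a_j)^{p_j}\qquad\text{for all $f$ holomorphic near $S_\gamma$.}
\end{equation}
This is the condition that Theorem~\ref{det} produces when $T$ is nilpotent. We will show that, after amplification, it is the only obstruction. Three known results will be used.

\begin{thm}[Bu and Schachermayer, \cite{BS}; Poletsky, \cite{Poletsky}]\label{discs}
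Let $\Omega\subset\cc$ be a domain containing $0$. Let $\rho$ be a compactly supported probability measure on $\Omega$ such that $u(0)\leq\int u\,d\rho$ for all subharmonic $u$ on $\Omega$. Then $\rho$ is a weak$^*$ limit of measures $h_*m$, where $h$ is holomorphic near $\cldd$, $h(\cldd)\subset\Omega$, and $h(0)=0$.
\end{thm}

\begin{thm}[Lin, \cite{Lin}]\label{lin}
If $J_d\in\mm_d(\cc)$ are contractions with $\|[J_d^*,J_d]\|\to0$, then there are normal matrices $V_d\in\mm_d(\cc)$ with $\|J_d-V_d\|\to0$.
\end{thm}

\begin{thm}[Arveson, \cite{Arveson}; Power, \cite{Power}]\label{arveson}
Let $0=E_0\leq\cdots\leq E_k=I$ be projections in $\mm_n(\cc)$. The distance from a matrix $A$ to the set of $N$ with $E_{i-1}^\perp NE_i=0$ for all $i$ is $\max_i\|E_{i-1}^\perp AE_i\|$. In particular, this maximum is at least $\nu(A)$.
\end{thm}

The first step produces an analytic disc from (\ref{admissible}). Its proof begins with a variant of Bishop's construction of Jensen measures~\cite{Bishop}.

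\begin{lem}\label{hall}
Let $\gamma$ be admissible for $\mu$, and let $\gamma'>\gamma$. For $J\subset\{1,\ldots,\ell\}$ put $\Omega_J=\bigcup_{j\in J}\dd(a_j,\gamma')$, and let $\Omega$ be the union of all these discs. Then there is a function $h$, holomorphic near $\cldd$, such that $h(0)=0$, $h(\cldd)\subset\Omega$, and
\begin{equation}\label{strict}
(h_*m)(\Omega_J)>\sum_{j\in J}p_j\qquad\text{for every non-empty proper subset $J$.}
\end{equation}
\end{lem}

\begin{proof}
Applying (\ref{admissible}) to a locally constant function with values $0$ and $1$ shows that $S_\gamma$ is connected. Hence $\Omega$ is a domain.

Let $\mc C$ be the set of real continuous functions $v$ on $S_\gamma$ such that $qv\geq\log|f|$ for some integer $q\geq1$ and some $f$ holomorphic near $S_\gamma$ with $f(0)=1$. This set is closed under rational convex combinations, so its uniform closure is convex. Let $\mc S$ be the weak$^*$ compact convex set of measures $\sum_jp_j\rho_j$, where $\rho_j$ is a probability measure on $\cldd(a_j,\gamma)$. By (\ref{admissible}), $\max_{\rho\in\mc S}\int v\,d\rho\geq0$ for every $v$ in the closure of $\mc C$. The minimax theorem gives a single $\rho=\sum_jp_j\rho_j\in\mc S$ that works for all $v$. Taking $v=\max\{\log|f|,-M\}$ and letting $M\to\infty$, we obtain $\int\log|f|\,d\rho\geq0$ whenever $f(0)=1$.

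In particular, $g(w)=\int\log|1-z/w|\,d\rho(z)$ is non-negative for $w\neq0$. It vanishes off $S_\gamma$, since there we may also use $f(z)=(1-z/w)^{-1}$. If $u$ is smooth, compactly supported, and subharmonic near $S_\gamma$, then Green's formula gives
$$\int u\,d\rho-u(0)=\frac1{2\pi}\int_{S_\gamma}g\,\Delta u\,dx\,dy\geq0.$$
By mollifying and cutting off, we get $u(0)\leq\int u\,d\rho$ for every subharmonic $u$ on $\Omega$.

Choose $\gamma''\in(\gamma,\gamma')$, and use the Poisson kernel to sweep each $\rho_j$ onto the circle $|z-a_j|=\gamma''$. This does not decrease integrals of subharmonic functions, and the new $\rho_j$ has positive density on that circle. If $J$ is non-empty and proper, the connectedness of $S_\gamma$ gives $j\in J$ and $k\notin J$ with $|a_j-a_k|\leq2\gamma$. The circle carrying $\rho_k$ then meets $\dd(a_j,\gamma')$, so the new measure satisfies $\rho(\Omega_J)>\sum_{j\in J}p_j$. The sets $\Omega_J$ are open, so these finitely many strict inequalities persist under weak$^*$ approximation. Theorem~\ref{discs} now provides $h$.
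\end{proof}

The second step passes from discs to matrices. It uses shifts with slowly varying weights, an idea that goes back to Berg~\cite{Berg}.

\begin{lem}\label{shift}
Let $h$ be holomorphic near $\cldd$ with $h(0)=0$. There are normal matrices $B_d\in\mm_d(\cc)$ such that $\sigma(B_d)\subset h(\cldd)$, $\mu_{B_d}\to h_*m$ weak$^*$, and $\nu(B_d)\to0$ as $d\to\infty$.
\end{lem}

\begin{proof}
Let $J_d$ be the nilpotent weighted shift with weights $\min\{1,k/\sqrt d,(d-k)/\sqrt d\}$ for $1\leq k<d$. Then $\|[J_d^*,J_d]\|\leq2/\sqrt d$. Take $V_d$ as in Theorem~\ref{lin}; after rescaling, we may assume that $\|V_d\|\leq1$. Comparison with $J_d$ shows that $d^{-1}\tr(V_d^*V_d)\to1$ and $d^{-1}\tr(V_d^q)\to0$ for each $q\geq1$. Thus $\mu_{V_d}\to m$.

Put $B_d=h(V_d)$. The matrix $h(J_d)$ is nilpotent, and if $h(z)=\sum h_qz^q$, then
\[
\|B_d-h(J_d)\|\leq\|V_d-J_d\|\sum_q q|h_q|\to0.\qedhere
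\]
\end{proof}

\begin{prop}\label{upper}
Let $\mu$ be a finitely supported probability measure on $\cc$.
\begin{itemize}
\item[(i)] The infimum of the admissible numbers for $\mu$ is $\beta(\mu)$.
\item[(ii)] If $A\in\mm_n(\cc)$ is normal and $\mu_A=\mu$, then $\limsup_k\nu(A\otimes I_k)\leq\beta(\mu)$.
\item[(iii)] If $A$ is a normal element of a $\mathrm{II}_1$ factor $\mc M$ and $\mu_A=\mu$, then $\nu_{\mc M}(A)\leq\beta(\mu)$.
\end{itemize}
\end{prop}

\begin{proof}
If (\ref{beta}) holds, then $0=h(0)\in S_\gamma$, and Jensen's inequality for $f\circ h\in H^\infty$ gives (\ref{admissible}). Conversely, let $\gamma$ be admissible, and take $\gamma'>\gamma$ and $h$ as in Lemma~\ref{hall}. By (\ref{strict}) and the marriage theorem for a non-atomic measure, $\TT$ can be partitioned into sets of measures $p_1,\ldots,p_\ell$, with $|h-a_j|<\gamma'$ on the $j$th set. Letting $\varphi=a_j$ on that set shows that $\beta(\mu)\leq\gamma'$. This proves (i).

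Now apply Lemma~\ref{shift} to $h$. For large $d$ we have $\mu_{B_d}(\Omega_J)\geq\sum_{j\in J}p_j$ for all $J$, including the full index set. In the setting of (ii), take $d=nk$. The marriage theorem matches the eigenvalues of $B_d$ with those of $A\otimes I_k$ to within $\gamma'$, so $\nu(A\otimes I_k)\leq\gamma'+\nu(B_d)$.

In the setting of (iii), embed $\mm_d(\cc)$ unitally in $\mc M$. The weighted marriage theorem lets us subdivide the spectral projections of $B_d$ so as to form a normal $A'\in\mc M$ with $\mu_{A'}=\mu$ and $\|A'-B_d\|\leq\gamma'$. As $A'$ is unitarily equivalent to $A$, we have $\nu_{\mc M}(A)\leq\gamma'+\nu(B_d)$. Both claims follow by letting $d\to\infty$ and using (i).
\end{proof}

The lower and upper bounds now meet, and we arrive at our main theorem.

\begin{thm}\label{main}
Let $A\in\mm_n(\cc)$ be self-adjoint, or more generally normal with spectrum on a line or a circle. Then
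$$\nu(A)\ \geq\ \lim_{k\to\infty}\nu(A\otimes I_k)\ =\ \beta(\mu_A).$$
If $A$ has at most two distinct eigenvalues, then $\nu(A)=\beta(\mu_A)$.
\end{thm}

\begin{proof}
Suppose that $N$ is nilpotent and $\|A-N\|<\gamma$. Then $0\in\sigma(A)_\gamma$ and $\det f(N)=f(0)^n$, so $\gamma$ is admissible for $\mu_A$ by Theorem~\ref{det}. Proposition~\ref{upper}~(i) gives $\nu(A)\geq\beta(\mu_A)$. The same bound holds for each $A\otimes I_k$, and Proposition~\ref{upper}~(ii) then identifies the limit. If there are at most two eigenvalues, Theorem~\ref{two} and the remarks after it show that $\nu(A\otimes I_k)$ does not depend on $k$.
\end{proof}

Recall that a $\mathrm{II}_1$ factor is \emph{Connes embeddable} if it has a trace-preserving embedding into a tracial ultraproduct of matrix algebras. The hyperfinite factor and the free group factors are examples. In such factors no amplification is required.

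\begin{thm}\label{factor}
If $A$ is a self-adjoint element of a Connes embeddable $\mathrm{II}_1$ factor $\mc M$, then
$$\nu_{\mc M}(A)=\inf\left\{\|\varphi-h\|_\infty:\varphi_*m=\mu_A,\ h\in H_0^\infty\right\}.$$
\end{thm}

\begin{proof}
Let $g$ be a real step function with $|g(x)-x|\leq\varepsilon$ on $\sigma(A)$. Since $m$ is non-atomic, the functions with distribution $\mu_{g(A)}$ are exactly the functions $g\circ\varphi$ with $\varphi_*m=\mu_A$. Replacing $A$ by $g(A)$ therefore changes each side by at most $\varepsilon$, and we may assume that $\sigma(A)$ is finite. By Proposition~\ref{upper}, it suffices to show that $\gamma$ is admissible whenever $\|A-N\|<\gamma$ for some $N\in\mc M$ with $N^k=0$.

Let $E_i$ be the projection onto $\ker N^i$. Then $E_{i-1}^\perp NE_i=0$, so $\|E_{i-1}^\perp AE_i\|<\gamma$. Represent $A$ by a bounded family of self-adjoint matrices $A_l$, and the $E_i$ by chains of projections $0=E_{0,l}\leq\cdots\leq E_{k,l}=I$. Let $\mc V_{i,l}$ be the spectral subspace of $|E_{i-1,l}^\perp A_lE_{i,l}|$ for $(\gamma,\infty)$. Its normalized dimension tends to $0$ along the ultrafilter. The same is true of $\mc V_l=\sum_{i,q}E_{q,l}\mc V_{i,l}$, which contains every $\mc V_{i,l}$ and reduces every $E_{q,l}$.

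Let $A_l'$ be the compression of $A_l$ to $\mc V_l^\perp$. Then $A_l'$ is self-adjoint, $\mu_{A_l'}\to\mu_A$, and $\nu(A_l')\leq\gamma$ by Theorem~\ref{arveson}. For a non-zero polynomial $f$, Theorem~\ref{det} gives
$$\log|f(0)|\leq\int\log M_\gamma f\,d\mu_{A_l'}.$$
The integrand is continuous, so in the limit we obtain (\ref{admissible}) for polynomials. Since $\sigma(A)_\gamma$ is polynomially convex, it follows that $0\in\sigma(A)_\gamma$, and Runge's theorem gives (\ref{admissible}) in general.
\end{proof}

\section{Two Applications}

Theorem~\ref{main} turns extremal questions about nilpotent matrices into questions about harmonic measure. As a first illustration, we keep only one feature of a projection: a given proportion of its eigenvalues are at least $1$. For $0<\gamma\leq1$, define
$$\kappa(\gamma)=\frac{16}{\pi}\sum_{j=0}^\infty(-1)^j\arctan\left(e^{-(2j+1)\pi/(2\gamma)}\right).$$

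\begin{cor}\label{tail}
The function $\kappa$ is an increasing bijection of $(0,1]$ onto itself. For $0<p\leq1$, the infimum of $\nu(A)$ over self-adjoint matrices $A$ of all sizes with $\mu_A([1,\infty))\geq p$ is $\kappa^{-1}(p)$. In particular, every self-adjoint $A\in\mm_n(\cc)$ satisfies
$$\nu(A)\geq\frac{\pi\|A\|}{2\log(16n/\pi)}.$$
\end{cor}

\begin{proof}
For $\gamma<1$, let $G=\{z:\re z<1,\ |\im z|<\gamma\}\setminus\cldd(1,\gamma)$, and let $v(z)$ be the harmonic measure at $z\in G$ of the semicircular part of $\partial G$. The map $\tau=\frac12+\frac{i(1-z)}{2\gamma}$ carries $G$ onto the triangle $\{0<\re\tau<1,\ \im\tau>0,\ |\tau-\frac12|>\frac12\}$. The modular function $\lambda$ maps this triangle conformally onto the upper half-plane, sends the semicircle to $(1,\infty)$, and satisfies
$$1-\lambda(\tau)=\prod_{j=0}^\infty\left(\frac{1-q^{2j+1}}{1+q^{2j+1}}\right)^8,\qquad q=e^{i\pi\tau};$$
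see \cite[Chapter 7]{Ahlfors} and \cite[Chapter 21]{WW}. Thus $v=-\frac1\pi\arg(1-\lambda)$. At $z=0$ we have $q=ie^{-\pi/(2\gamma)}$, which gives $1-\lambda=e^{-i\pi\kappa(\gamma)}$ and $v(0)=\kappa(\gamma)$. Since $\lambda$ is injective on the triangle, the continuous function $\kappa$ is strictly monotone. It tends to $0$ as $\gamma\to0$. It tends to $1$ as $\gamma\to1$, because $\tau$ then approaches the midpoint of the semicircle.

Suppose that $\mu_A([1,\infty))\geq p$ and $\nu(A)<\gamma<1$. Theorem~\ref{main} gives $h\in H_0^\infty$ and $\varphi$ with distribution $\mu_A$ such that $\|\varphi-h\|_\infty<\gamma$. The range of $h$ is relatively compact in the strip $|\im z|<\gamma$. Extended by $1$, the function $v$ is continuous, non-negative and superharmonic on this strip, and $v\circ h=1$ almost everywhere on $\{\varphi\geq1\}$. Hence $\kappa(\gamma)=v(0)\geq\int v\circ h\,dm\geq p$. This proves that $\nu(A)\geq\kappa^{-1}(p)$.

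The bound is attained by $A=I$ when $p=1$. If $p<1$, take $\gamma<1$ with $\kappa(\gamma)>p$, and let $\varepsilon>0$. Let $h_1:\dd\to G$ be a Riemann map fixing $0$. For $s<1$ close to $1$, the function $h(z)=h_1(sz)$ satisfies $|h-1|<\gamma+\varepsilon$ on a subset of $\TT$ of measure greater than $p$. In the matrices $B_d$ of Lemma~\ref{shift}, replace each eigenvalue in $\dd(1,\gamma+\varepsilon)$ by $1$, and every other eigenvalue by its real part. For large $d$, the resulting self-adjoint matrix $A$ has $\mu_A([1,\infty))\geq p$ and $\nu(A)\leq\gamma+2\varepsilon$.

The final claim follows by applying the bound to $\pm A/\|A\|$ with $p=1/n$, since $\kappa(\gamma)\leq\frac{16}\pi e^{-\pi/(2\gamma)}$.
\end{proof}

For projections, Theorem~\ref{IM} gives $\nu_{kr,kn}=\nu_{r,n}$. Our second application shows that this invariance fails for three eigenvalues, so the amplification in Theorem~\ref{main} cannot be omitted.

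\begin{exmp}\label{three}
Let $A=\diag(1,0,-1)$. If $N$ is strictly upper triangular in an orthonormal basis $x_1,x_2,x_3$, then $Nx_1=N^*x_3=0$, and so
$$2\|A-N\|^2\geq\|Ax_1\|^2+\|Ax_3\|^2=2-\|Ax_2\|^2\geq1.$$
Thus $\nu(A)\geq1/\sqrt2$. We claim that $\beta(\mu_A)<1/\sqrt2$.

The function $g(w)=\tanh(w/2)/\sqrt2$ maps the strip $|\im w|<\pi/2$ onto $\dd(0,1/\sqrt2)$. It maps the parts where $\pm\re w>\log(1+\sqrt2)=0.881\ldots$ into $\dd(\pm1,1/\sqrt2)$. Let $h$ be a Riemann map, fixing $0$, onto the rectangle $|\re w|<0.89$, $|\im w|<1.55$. Since $\int h^2\,dm=0$, we have
$$\int(\im h)^2\,dm=\int(\re h)^2\,dm\leq0.89^2.$$
The horizontal sides therefore have total $h_*m$-measure at most $(0.89/1.55)^2<1/3$. By symmetry, each vertical side has measure greater than $1/3$. Let $\varphi=\pm1$ on subsets of measure $1/3$ of the preimages of the right and left sides, respectively, and let $\varphi=0$ elsewhere. Then $\varphi_*m=\mu_A$, and $\|\varphi-g\circ h\|_\infty<1/\sqrt2$ by compactness. Consequently, $\nu(A\otimes I_k)<\nu(A)$ for all large $k$.
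\end{exmp}

\section{Conclusion}

For a self-adjoint matrix, $\beta(\mu_A)$ is the best lower bound for $\nu(A)$ that depends only on the distribution of the eigenvalues. It is the exact distance when there are two eigenvalues, in the limit of amplification, and in Connes embeddable $\mathrm{II}_1$ factors. We have not determined $\nu(A)$ in a fixed dimension when there are three or more eigenvalues, and Example~\ref{three} shows that it is then not a function of $\mu_A$ alone. We also do not know whether embeddability can be dropped from Theorem~\ref{factor}, as it can for projections by Theorem~\ref{IM}.

The upper bounds of Proposition~\ref{upper} hold for all normal operators with finite spectrum. The restriction to lines and circles in Theorem~\ref{main} comes only from \S3, where we used the identity $A^*A=I$. An affirmative answer to the following question would therefore extend Theorem~\ref{main} to every normal matrix.

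\begin{ques}
Does Theorem~\ref{det} hold for all normal matrices $A$?
\end{ques}

Any three points lie on a line or a circle, so the first open case is that of four distinct eigenvalues.

\begin{thebibliography}{99}

\bibitem{Ahlfors} L.V. Ahlfors. \emph{Complex Analysis}. McGraw-Hill, third edition, 1979.

\bibitem{ACN} J.R. Angelos, C.C. Cowen, and S.K. Narayan. Triangular truncation and finding the norm of a Hadamard multiplier. \emph{Linear Algebra and its Applications}, 170:117--135, 1992.

\bibitem{Arveson} W.B. Arveson. Interpolation problems in nest algebras. \emph{Journal of Functional Analysis}, 20:208--233, 1975.

\bibitem{Berg} I.D. Berg. On approximation of normal operators by weighted shifts. \emph{Michigan Mathematical Journal}, 21:377--383, 1974.

\bibitem{Bishop} E. Bishop. Holomorphic completions, analytic continuation, and the interpolation of semi-norms. \emph{Annals of Mathematics}, 78:468--500, 1963.

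\bibitem{BS} S. Bu and W. Schachermayer. Approximation of Jensen measures by image measures under holomorphic functions and applications. \emph{Transactions of the American Mathematical Society}, 331:585--608, 1992.

\bibitem{Cramer} Z. Cramer. The distance from a rank $n-1$ projection to the nilpotent operators on $\cc^n$. \emph{Canadian Mathematical Bulletin}, 64:54--74, 2021. arXiv:1907.09635.

\bibitem{Hadwin} D. Hadwin. Triangular truncation and normal limits of nilpotent operators. \emph{Proceedings of the American Mathematical Society}, 123:1741--1745, 1995.

\bibitem{Hedlund} J.H. Hedlund. Limits of nilpotent and quasinilpotent operators. \emph{Michigan Mathematical Journal}, 19:249--255, 1972.

\bibitem{Herrero} D.A. Herrero. Normal limits of nilpotent operators. \emph{Indiana University Mathematics Journal}, 23:1097--1108, 1974.

\bibitem{HS} A. Horn and R. Steinberg. Eigenvalues of the unitary part of a matrix. \emph{Pacific Journal of Mathematics}, 9:541--550, 1959.

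\bibitem{IM} M. Izumi and M. Mori. Determination of the distance from a projection to nilpotents. arXiv:2406.09234, 2024.

\bibitem{Lin} H. Lin. Almost commuting selfadjoint matrices and applications. \emph{Fields Institute Communications}, 13:193--233, 1997.

\bibitem{Long} Z. Long. Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections. arXiv:2610.10158, 2026.

\bibitem{MacDonald} G.W. MacDonald. Distance from projections to nilpotents. \emph{Canadian Journal of Mathematics}, 47:841--851, 1995.

\bibitem{MM} M.J. Micallef and J.D. Moore. Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes. \emph{Annals of Mathematics}, 127:199--227, 1988.

\bibitem{Mori} M. Mori. On the distance from a matrix to nilpotents. arXiv:2307.04463, 2023.

\bibitem{Poletsky} E.A. Poletsky. Holomorphic currents. \emph{Indiana University Mathematics Journal}, 42:85--144, 1993.

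\bibitem{Power} S.C. Power. The distance to upper triangular operators. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 88:327--329, 1980.

\bibitem{WW} E.T. Whittaker and G.N. Watson. \emph{A Course of Modern Analysis}. Cambridge University Press, fourth edition, 1927.

\end{thebibliography}

\end{document}
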